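\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\infty}
\newcommand{\nb}{\nabla}
\newcommand{\td}{\tilde}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A short proof of the \textit{a priori} energy bound for Navier-Stokes flows in supercritical solution classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bradshaw and Hudson based a theory of weak solutions to the 3D Navier-Stokes equations with data in $L^{p,\I}$, $2<p<3$, on an \textit{a priori} bound for the energy of $u-e^{t\Delta}u_0$. This paper gives a short, self-contained proof of that bound. We truncate the data at height comparable to $t^{-1/2}$ and compare $u$ with a heat flow whose Lipschitz norm has a small time integral, so that the energy estimate closes by a single absorption. The result is the stronger bound $C_p\|u_0\|_{L^{p,\I}}^p t^{(p-2)/2}$, whose exponent is optimal. Existence and weak-star stability follow.
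\end{abstract}

\section{Introduction}

The velocity $u$ and pressure $\pi$ of an unforced incompressible fluid of unit viscosity in $\R^3$ obey the Navier-Stokes equations
\begin{equation}\label{eq.ns}\tag{NS}
\partial_t u-\Delta u+u\cdot\nb u+\nb\pi=0,\qquad \nb\cdot u=0.
\end{equation}
Leray \cite{Leray} found global weak solutions for data in $L^2$. Calder\'on \cite{Calderon} reached data in $L^p$, $2<p<3$, by splitting them into a part of finite energy and a more regular part. His idea has since been carried to Besov spaces \cite{AB,Popkin} and to exterior domains \cite{Palma}.

A related approach asks that the nonlinear part of the flow, $\td u:=u-e^{t\Delta}u_0$, have finite energy
\[
E(t):=\|\td u(t)\|_{L^2}^2+\int_0^t\|\nb\td u\|_{L^2}^2\,ds .
\]
The spaces $L^3$ and $L^{3,\I}$, which are invariant under the scaling $u_0\mapsto\lambda u_0(\lambda\,\cdot)$ of \eqref{eq.ns}, were treated this way by Seregin and \v Sver\'ak \cite{SeSv} and by Barker, Seregin and \v Sver\'ak \cite{BSS}. Bradshaw and Hudson \cite{BH} treated the supercritical spaces $L^{p,\I}$, $2<p<3$. Their theory rests on a bound for $E(t)$ that vanishes at $t=0$. Our purpose is to prove this bound simply.

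\subsection{Review of $L^{p,\I}$-weak solutions}

We write $\|f\|_{L^{p,\I}}=\sup_{\lambda>0}\lambda\,|\{|f|>\lambda\}|^{1/p}$ and $Q_t=\R^3\times(0,t)$. The following is \cite[Definition 1.2]{BH}, where $2<p\le3$. It makes equal sense for $2<p<4$.

\begin{definition}[$L^{p,\I}$-weak solutions]\label{def.weak}
Let $u_0\in L^{p,\I}$ be divergence free and $0<T<\I$. A pair $(u,\pi)$ with $u(0)=u_0$ is an $L^{p,\I}$-weak solution on $[0,T]$ if:
\begin{enumerate}
\item[(1)] $\pi\in L^{3/2}_\loc(Q_T)$, and $\td u\in L^\I(0,t;L^2)\cap L^2(0,t;H^1)$ for each $t<T$;
\item[(2)] \eqref{eq.ns} holds in $\mathcal D'(Q_T)$;
\item[(3)] whenever $0\le\phi\in C_c^\I(\R^3\times(0,T])$ and $0<t<T$,
\[
\int\phi|u|^2(x,t)\,dx+2\iint_{Q_t}\phi|\nb u|^2\le\iint_{Q_t}\Big(|u|^2(\partial_s\phi+\Delta\phi)+(|u|^2+2\pi)\,u\cdot\nb\phi\Big);
\]
\item[(4)] $\td u:[0,T]\to L^2$ is weakly continuous;
\item[(5)] $\|\td u(t)\|_{L^2}\to0$ as $t\to0^+$.
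\end{enumerate}
The solution is global if this holds for every $T$.
\end{definition}

The main estimate of Bradshaw and Hudson \cite[Theorem 1.4]{BH} says that, for $2<p<3$, each such solution satisfies
\begin{equation}\label{ineq.BH}
E(t)\le C_p\Big[\|u_0\|_{L^{p,\I}}^{\frac{2p}{4-p}}\,t^{\sigma(p)}+t^{\frac12}\Big],\qquad \sigma(p)=\frac{p-2}{2(4-p)} .
\end{equation}

\subsection{Main results}

The next three theorems contain \cite[Theorems 1.3--1.5]{BH}. The central one is Theorem \ref{thrm.bound}, and the other two are deduced from it.

\begin{theorem}[Existence]\label{thrm.existence}
For $2<p<3$, every divergence free $u_0\in L^{p,\I}$ is the data of a global $L^{p,\I}$-weak solution.
\end{theorem}

\begin{theorem}[\textit{A priori} bound]\label{thrm.bound}
Let $2<p<4$. Every $L^{p,\I}$-weak solution on $[0,T]$ with data $u_0$ satisfies
\begin{equation}\label{ineq.main}
E(t)\le C_p\,\|u_0\|_{L^{p,\I}}^p\,t^{\frac{p-2}2},\qquad 0<t\le T.
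\end{equation}
In particular, \eqref{ineq.BH} holds.
\end{theorem}

\begin{theorem}[Stability under weak-star convergence]\label{thrm.stability}
Let $2<p<3$, and let $u^{(k)}$ be $L^{p,\I}$-weak solutions on $[0,T]$ whose data converge weak-star in $L^{p,\I}$ to $u_0$. Then a subsequence converges in distributions to an $L^{p,\I}$-weak solution on $[0,T]$ with data $u_0$. The same is true for global solutions.
\end{theorem}

\medskip\noindent\textbf{Discussion of Theorems \ref{thrm.existence}--\ref{thrm.stability}:}
\begin{enumerate}
\item As in \cite{Calderon,BSS,BH}, we cut the data at a height $N$, and we compare $u$ with the heat flow $V$ of the Leray projection of the bounded part. The difference lies in how we treat the term that is quadratic in $w=u-V$. Those who work with $\int V\otimes w:\nb w$, as in \cite{BSS,BH}, need an interpolation inequality, Young's inequality and Gr\"onwall's lemma, with a Serrin norm of $V$ in the exponential. In \cite{BH} that exponential forces the choice of $N$ which produces $\sigma(p)$.

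We leave the derivative on $V$. The Leray projector $\PP$ is unbounded on $L^\I$, but $\nb e^{s\Delta}\PP$ is bounded there, so $\|\nb V(s)\|_{L^\I}\lesssim Ns^{-1/2}$. The quadratic term is then absorbed once $N\sqrt t$ is below an absolute constant. The choice of $N$ depends on neither $p$ nor $u_0$.

\item The perturbed energy inequality is obtained in \cite{BH} by appeal to the proof of \cite[Lemma 3.3]{BSS}. The argument there, as written in \cite{BS}, splits the pressure into three parts and applies maximal regularity for the Stokes system to each. We derive the inequality directly from Definition \ref{def.weak}, using only that the pressure lies in $L^1_tL^2_x$.

\item The ingredients are classical. Stability relative to a field with gradient in $L^1_tL^\I_x$ is the usual mechanism of weak-strong uniqueness for the Euler equations \cite[Section 4.4]{Lions}. The $L^\I$ bound for $\nb e^{s\Delta}\PP$ is the basic tool in the theory of bounded mild solutions \cite{GIM}. Splittings that depend on $t$ are used to estimate $\td u$ in \cite{BSS,BH,LR}. The compactness argument for Theorems \ref{thrm.existence} and \ref{thrm.stability} follows the scheme of \cite{BSS,BH}. What we add is the use of the Lipschitz bound in Calder\'on's splitting.

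\item The bound \eqref{ineq.main} is stated for $t\gtrsim1$ in \cite[Remark 2.5]{BH}. For small times it improves \eqref{ineq.BH}, since $\frac{p-2}2>\sigma(p)$ when $2<p<3$. The sharpness of $\sigma(p)$, a question raised in \cite{BH}, therefore fails. Proposition \ref{prop.sharp} shows that $\frac{p-2}2$ is the best exponent in a bound that is uniform over bounded sets of data. For $p=3$ and large $M=\|u_0\|_{L^{3,\I}}$, the factor $M^3$ in \eqref{ineq.main} may be compared with the factor $M^{12}$ in \cite[Lemma 1]{Barker}.

\item The applications in \cite{BH} to time asymptotics and time regularity take \eqref{ineq.BH} as an input. We do not revisit them.
\end{enumerate}

\subsection*{Organization}
The proof of Theorem \ref{thrm.bound} is complete at the end of Section \ref{sec.bound}. Section \ref{sec.stab} deduces Theorems \ref{thrm.stability} and \ref{thrm.existence}, and Section \ref{sec.sharp} treats optimality.

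\section{Weak solutions}

We abbreviate $\|\cdot\|_{L^q(\R^3)}$ to $\|\cdot\|_q$. The Leray projector $\PP$ is an orthogonal projection on $L^2$ and is bounded on $L^4$. It fixes each divergence free $f\in L^2+L^4$, because $f-\PP f$ is a harmonic field in $L^2+L^4$.

Comparing Fourier symbols gives $e^{s\Delta}\PP=e^{s\Delta}+\int_s^\I\nb\dv e^{r\Delta}\,dr$. The $j$th derivatives of the heat kernel at time $r$ have $L^1$ norm at most $C_jr^{-j/2}$. Hence the kernel of $\nb e^{s\Delta}\PP$ has $L^1$ norm at most $Cs^{-1/2}+C\int_s^\I r^{-3/2}\,dr$. So there is an absolute constant $K$ with
\begin{equation}\label{ineq.oseen}
\|\nb e^{s\Delta}\PP f\|_q\le Ks^{-1/2}\|f\|_q,\qquad f\in L^4\cap L^\I,\quad q\in\{4,\I\}.
\end{equation}

\subsection{\textit{A priori} bounds}\label{sec.bound}

Let $u$ be as in Theorem \ref{thrm.bound} and put $M=\|u_0\|_{L^{p,\I}}$. For $N>0$ set
\[
a=u_0\mathbf 1_{\{|u_0|\le N\}},\qquad b=u_0-a .
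\]
Integrating $|\{|u_0|>\lambda\}|\le M^p\lambda^{-p}$ in the layer cake formula gives
\begin{equation}\label{ineq.layer}
\|a\|_4^4\le\frac4{4-p}M^pN^{4-p},\qquad \|b\|_2^2\le\frac p{p-2}M^pN^{2-p}.
\end{equation}
Thus $u_0=\PP a+\PP b$, and we define
\[
V=e^{s\Delta}\PP a,\qquad w=u-V=\td u+e^{s\Delta}\PP b .
\]
By (1), (4) and (5), $w$ is in $L^\I(0,t;L^2)\cap L^2(0,t;H^1)$ for $t<T$, is weakly continuous in $L^2$, and tends to $\PP b$ in $L^2$ as $s\to0^+$. Since $\|V\|_4\le C\|a\|_4$ and $\|a\|_\I\le N$, \eqref{ineq.oseen} yields the key estimate
\begin{equation}\label{ineq.key}
\|u\cdot\nb V\|_2\le\|w\|_2\|\nb V\|_\I+\|V\|_4\|\nb V\|_4\le Ks^{-1/2}\big(N\|w\|_2+C\|a\|_4^2\big).
\end{equation}

The next lemma is what one obtains formally by testing the equation for $w$ with $w$.

\begin{lemma}[Energy inequality]\label{lemma.energy}
For $0<\tau<T$,
\begin{equation}\label{ineq.energy}
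\|w(\tau)\|_2^2+2\int_0^\tau\|\nb w\|_2^2\,ds\le\|b\|_2^2+2\int_0^\tau\|w\|_2\,\|u\cdot\nb V\|_2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\in(\tau,T)$ and work in $Q_t$.

\smallskip\noindent\emph{Step 1: the pressure.} As $H^1\subset L^4$, both $w$ and $u=V+w$ lie in $L^2(0,t;L^4)$. Hence $u\otimes u$ and $\pi_*:=R_iR_j(u_iu_j)$ lie in $L^1(0,t;L^2)$, where the $R_i$ are the Riesz transforms. The divergence of \eqref{eq.ns} gives $\Delta(\pi-\pi_*)=0$. For $\theta\in C_c^\I(0,t)$, the distribution
\[
\int\theta\,\nb(\pi-\pi_*)\,ds=\int\Big(\theta'w+\theta\big(\Delta w-\dv(u\otimes u)-\nb\pi_*\big)\Big)\,ds
\]
is therefore harmonic and belongs to $H^{-1}(\R^3)$. Its Fourier transform is a function supported at the origin, so it vanishes. Thus $\pi-\pi_*$ depends only on time. Such a function contributes nothing to (2) or (3), so we may take $\pi=\pi_*$.

\smallskip\noindent\emph{Step 2: the local inequality.} Write $L=\partial_s-\Delta$. Condition (3) gives, in distributions,
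\begin{equation}\label{ineq.local}
L|u|^2+2|\nb u|^2+\dv\big(|u|^2u+2\pi u\big)\le0 .
\end{equation}
Let $g=|u|^2-|w|^2=2u\cdot V-|V|^2$. The field $V$ is smooth, divergence free and satisfies $LV=0$. So the product rule and \eqref{eq.ns} give
\begin{align*}
Lg+2|\nb u|^2-2|\nb w|^2&=2V\cdot Lu=-2V\cdot(u\cdot\nb u)-\dv(2\pi V),\\
\dv(gu)&=2V\cdot(u\cdot\nb u)+2w\cdot(u\cdot\nb V).
\end{align*}
Subtracting both identities from \eqref{ineq.local}, we obtain
\begin{equation}\label{ineq.localw}
L|w|^2+2|\nb w|^2+\dv\big(|w|^2u+2\pi w\big)\le-2w\cdot(u\cdot\nb V).
\end{equation}

\smallskip\noindent\emph{Step 3: integration.} The flux $|w|^2u+2\pi w$ is integrable over $Q_t$, because $w\in L^\I_tL^2_x$ while $|w||u|$ and $\pi$ are in $L^1_tL^2_x$. The right side of \eqref{ineq.localw} is integrable by \eqref{ineq.key}. Test \eqref{ineq.localw} with $\theta(s)\chi(x/R)$, where $\theta,\chi\ge0$ are test functions and $\chi(0)=1$, and let $R\to\I$. The terms containing derivatives of $\chi$ are $O(1/R)$. It follows that
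\[
F(r):=\|w(r)\|_2^2+2\int_0^r\big(\|\nb w\|_2^2-\|w\|_2\|u\cdot\nb V\|_2\big)\,ds
\]
satisfies $F'\le0$ in $\mathcal D'(0,t)$. Since $F(r)\to\|\PP b\|_2^2$ as $r\to0^+$, we have $F\le\|b\|_2^2$ almost everywhere. Weak continuity of $w$ makes $F$ lower semicontinuous, so the inequality holds everywhere on $(0,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm.bound}]
Fix $t<T$ and take $N=(8K\sqrt t)^{-1}$. Let $X^2$ be the supremum over $0<\tau\le t$ of the left side of \eqref{ineq.energy}. It is finite by (1). Inserting \eqref{ineq.key} into \eqref{ineq.energy} gives
\[
X^2\le\|b\|_2^2+4K\sqrt t\,X\big(NX+C\|a\|_4^2\big)=\|b\|_2^2+\tfrac12X^2+4KC\sqrt t\,\|a\|_4^2\,X .
\]
Hence $X^2\le C(\|b\|_2^2+t\|a\|_4^4)$. Now $\td u=w-e^{s\Delta}\PP b$, and the energy of $e^{s\Delta}\PP b$ is at most $\|b\|_2^2$. By \eqref{ineq.layer},
\[
E(t)\le2X^2+2\|b\|_2^2\le C_pM^p\big(N^{2-p}+tN^{4-p}\big)\le C_pM^pt^{\frac{p-2}2}.
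\]
The case $t=T$ follows from (4) and monotone convergence. This proves \eqref{ineq.main}.

Finally, \eqref{ineq.main} implies \eqref{ineq.BH} because a weighted geometric mean of two numbers is at most their sum:
\[
M^pt^{\frac{p-2}2}=\Big(M^{\frac{2p}{4-p}}t^{\sigma(p)}\Big)^{\frac{4-p}2}\Big(t^{\frac12}\Big)^{\frac{p-2}2}\le M^{\frac{2p}{4-p}}t^{\sigma(p)}+t^{\frac12}.\qedhere
\]
\end{proof}

\subsection{Stability and existence}\label{sec.stab}

\begin{proof}[Proof of Theorem \ref{thrm.stability}]
The data $u_0^{(k)}$ are bounded in $L^{p,\I}$, say by $M$, and $u_0$ is divergence free. The heat flows $U^{(k)}=e^{t\Delta}u_0^{(k)}$ obey the standard estimates
\[
\|\nb^jU^{(k)}(t)\|_q\le C_{p,q}M\,t^{-\frac j2-\frac32(\frac1p-\frac1q)},\qquad j=0,1,\quad p<q\le\I .
\]
Taking $q=3$ and using $p>2$, we see that $U^{(k)}$ is bounded in $L^3(Q_T)$. The heat kernel and its gradient belong to the predual $L^{p',1}$ of $L^{p,\I}$. So $U^{(k)}$ and $\nb U^{(k)}$ converge pointwise to $U=e^{t\Delta}u_0$ and $\nb U$, and they do so boundedly away from $t=0$.

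By Theorem \ref{thrm.bound}, $\td u^{(k)}$ is bounded in $L^\I(0,T;L^2)\cap L^2(0,T;H^1)$, and hence in $L^2\cap L^{10/3}(Q_T)$. Therefore $u^{(k)}$ is bounded in $L^3(Q_T)$. By Step 1 of Lemma \ref{lemma.energy} we may take $\pi^{(k)}=R_iR_j(u^{(k)}_iu^{(k)}_j)$, which is bounded in $L^{3/2}(Q_T)$. The equation then bounds $\partial_t\td u^{(k)}$ in $L^{3/2}(0,T;W^{-1,3/2}(B))$ for each ball $B$.

We apply the Aubin--Lions lemma, together with the $L^{10/3}$ bound, to $\td u^{(k)}$. We apply the Arzel\`a--Ascoli theorem to the functions $t\mapsto\int\td u^{(k)}\cdot\psi\,dx$, with $\psi$ in a countable subset of $C_c^\I$ that is dense in $L^2$. This gives a subsequence along which
\begin{gather*}
\td u^{(k)}\to\td u\ \text{ in }L^3(B\times(0,T))\text{ for all }B,\qquad \td u^{(k)}(t)\rightharpoonup\td u(t)\ \text{ in }L^2\text{, uniformly on }[0,T],\\
\nb\td u^{(k)}\rightharpoonup\nb\td u\ \text{ in }L^2(Q_T),\qquad \pi^{(k)}\rightharpoonup\pi\ \text{ in }L^{3/2}(Q_T).
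\end{gather*}
Put $u=U+\td u$. Then $u^{(k)}\to u$ in $L^3$ on compact subsets of $\R^3\times(0,T]$, and conditions (1), (2) and (4) follow. In (3), the right side converges and the left side is weakly lower semicontinuous. Lower semicontinuity also gives $\|\td u(t)\|_2^2\le C_pM^pt^{(p-2)/2}$, which implies (5). For global solutions, take a diagonal subsequence over $T=1,2,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm.existence}]
We use the classical existence theorem for suitable weak solutions \cite{Leray,CKN}; see \cite[Theorem 3.9]{Tsai}. For each divergence free $v_0\in L^2$ it provides a global solution $v\in L^\I_tL^2_x\cap L^2_t\dot H^1_x$ of \eqref{eq.ns} with pressure in $L^{3/2}_\loc$. This solution satisfies (3), is weakly continuous in $L^2$, and attains $v_0$ strongly in $L^2$. If also $v_0\in L^{p,\I}$, then $v$ is a global $L^{p,\I}$-weak solution.

Apply this to $u_0^{(k)}=\PP(u_0\mathbf 1_{\{|x|<k\}})\in L^2$. By interpolation $\PP$ is bounded on $L^{p,\I}$, so these data are bounded in $L^{p,\I}$. They converge to $\PP u_0=u_0$ in $L^2+L^4$, and hence weak-star in $L^{p,\I}$. Theorem \ref{thrm.stability} now gives the solution.
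\end{proof}

\subsection{Sharpness of the \textit{a priori} bound}\label{sec.sharp}

The bound \eqref{ineq.main} is attained, up to a constant, by many distant bumps of width $\sqrt t$ and height $t^{-1/2}$. For fixed $M$ the hypothesis below holds for all small $t$. The data depend on $t$, and we make no claim about the rate for a single fixed $u_0$.

\begin{proposition}\label{prop.sharp}
Let $2<p<3$. There is $c>0$ such that, whenever $M^pt^{(p-3)/2}\ge1$, some global $L^{p,\I}$-weak solution has $u_0\in C_c^\I$, $\|u_0\|_{L^{p,\I}}\le M$ and $E(t)\ge cM^pt^{(p-2)/2}$.
\end{proposition}

\begin{proof}
Choose a divergence free $f\in C_c^\I$ with $\|f\|_p=1$ and $\curl(f\cdot\nb f)\not\equiv0$. For example, take $f$ to be a nonzero multiple of $(x_2,x_3,0)$ near the origin. Let $m$ be the infimum of $\iint_{Q_1}|\nb\td v|^2$ over all $L^{p,\I}$-weak solutions $v$ on $[0,1]$ with data $f$. By the proof of Theorem \ref{thrm.stability}, the infimum is attained. If $m=0$, then $v=e^{s\Delta}f$ would solve \eqref{eq.ns}, so that $\curl(v\cdot\nb v)=0$. Letting $s\to0^+$ would contradict the choice of $f$. So $m>0$.

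Let $n=\lfloor M^pt^{(p-3)/2}\rfloor$, and let $v_R$ be a global solution with data $g_R=\sum_{j=1}^nf(\cdot-jRe_1)$. For large $R$ we have $\|g_R\|_p^p=n$. For each $j$, the translates $g_R(\cdot+jRe_1)$ converge weak-star to $f$ as $R\to\I$. By the proof of Theorem \ref{thrm.stability}, along a sequence $R\to\I$,
\[
\nb\td v_R(\cdot+jRe_1,\cdot)\rightharpoonup\nb\td v^{\,j}\ \text{ in }L^2(Q_1),\qquad j=1,\dots,n,
\]
where each $v^j$ is a solution with data $f$. Choose $\rho$ so that $\int_0^1\int_{|x|<\rho}|\nb\td v^{\,j}|^2>m/2$ for all $j$. The balls $B_\rho(jRe_1)$ are disjoint for large $R$. By lower semicontinuity, $\iint_{Q_1}|\nb\td v_R|^2\ge nm/2$ for some large $R$.

Now set $u(x,s)=t^{-1/2}v_R(x/\sqrt t,s/t)$. Then $\|u_0\|_{L^{p,\I}}^p\le\|u_0\|_p^p=nt^{(3-p)/2}\le M^p$, and
\[
E(t)\ge\frac{nm}2\,t^{\frac12}\ge\frac m4\,M^pt^{\frac{p-2}2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
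\setlength{\itemsep}{1pt}

\bibitem{AB} D.~Albritton and T.~Barker, Global weak Besov solutions of the Navier-Stokes equations and applications, \emph{Arch. Ration. Mech. Anal.} 232 (2019), 197--263.

\bibitem{Barker} T.~Barker, Higher integrability and the number of singular points for the Navier-Stokes equations with a scale-invariant bound, arXiv:2111.14776.

\bibitem{BS} T.~Barker and G.~Seregin, On global solutions to the Navier-Stokes system with large $L^{3,\I}$ initial data, arXiv:1603.03211.

\bibitem{BSS} T.~Barker, G.~Seregin and V.~\v Sver\'ak, On stability of weak Navier-Stokes solutions with large $L^{3,\I}$ initial data, \emph{Comm. Partial Differential Equations} 43 (2018), 628--651.

\bibitem{BH} Z.~Bradshaw and J.~Hudson, Time asymptotics, time regularity and separation rates for Navier-Stokes flows in supercritical solution classes, arXiv:2508.00714.

\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

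\bibitem{Calderon} C.~P.~Calder\'on, Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$, \emph{Trans. Amer. Math. Soc.} 318 (1990), 179--200.

\bibitem{GIM} Y.~Giga, K.~Inui and S.~Matsui, On the Cauchy problem for the Navier-Stokes equations with nondecaying initial data, \emph{Quad. Mat.} 4 (1999), 27--68.

\bibitem{LR} P.~G.~Lemari\'e-Rieusset, Interpolation, extrapolation, Morrey spaces and local energy control for the Navier-Stokes equations, arXiv:1901.05649.

\bibitem{Leray} J.~Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{Lions} P.-L.~Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{Palma} F.~Palma, An $L^p$-theory for global weak solutions to the Navier-Stokes equations in exterior domains, arXiv:2607.21282.

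\bibitem{Popkin} H.~Popkin, On rough Calder\'on solutions to the Navier-Stokes equations and applications to the singular set, arXiv:2410.07816.

\bibitem{SeSv} G.~Seregin and V.~\v Sver\'ak, On global weak solutions to the Cauchy problem for the Navier-Stokes equations with large $L_3$-initial data, \emph{Nonlinear Anal.} 154 (2017), 269--296.

\bibitem{Tsai} T.-P.~Tsai, \emph{Lectures on Navier-Stokes Equations}, Graduate Studies in Mathematics 192, American Mathematical Society, 2018.

\end{thebibliography}

\end{document}
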